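\documentclass{article}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,parskip}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,hypertexnames=false]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathbf E}
\renewcommand{\Pr}{\mathbf P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ol}[2]{\overline{#1#2}}
\newcommand{\CAT}{\mathsf{CAT}}

\title{Power Fr\'echet Means in Hadamard Spaces\\ without the Quadruple Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

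\begin{abstract}
We give a short, self-contained proof of Sch\"otz's finite-sample error bound for power Fr\'echet means in Hadamard spaces, for every exponent $\alpha\in(1,2]$ and every sample size, assuming only a finite $\alpha$-moment. Earlier proofs compare the means of neighboring samples through a quadruple inequality. We instead bound the error by the slope of the empirical objective at the population mean, and show that the second moment of this slope obeys the same bound as in a Hilbert space. The only geometric input is the strong convexity of the squared distance. Rosenthal's inequality is not used, and all exponents are treated at once. The argument also removes one of the three terms from the known $L^\alpha$-bound and the entropy condition from the known fast rates.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Transformed Fr\'echet Mean}

Let $Y$ be a random point of a metric space $(\Q,d)$, let $Y_1,\dots,Y_n$ be independent copies of it, and abbreviate $\ol yq:=d(y,q)$. A function $\tau\colon[0,\infty)\to\R$ determines a location parameter and its plug-in estimator,
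\begin{equation}
  m\in\operatorname*{arg\,min}_{q\in\Q}\E[\tau(\ol Yq)]\,,
  \qquad
  m_n\in\operatorname*{arg\,min}_{q\in\Q}\sum_{i=1}^n\tau(\ol{Y_i}q)\,,
\end{equation}
called the population and the sample \emph{transformed Fr\'echet mean} \cite{Sch25}. Our main concern is the \emph{power Fr\'echet mean}, $\tau(x)=x^\alpha$ with $\alpha\in(1,2]$. For $\alpha=2$ it is the barycenter \cite{Fre48}. For $\alpha<2$ it can be estimated at the rate $n^{-1/2}$ even when $Y$ has infinite variance.

\subsection{Hadamard Spaces}

We work in complete $\CAT(0)$ spaces, also known as \emph{Hadamard spaces}. Hilbert spaces, complete metric trees, and complete simply connected manifolds of nonpositive sectional curvature are examples \cite{Stu03}. We assume neither a bound on the dimension nor a lower bound on the curvature.

\subsection{Results}

\subsubsection{Power Fr\'echet Means}

Write $\sigma_\varphi:=\E[\ol Ym^{\varphi}]$ and $\phi:=\frac{2-\alpha}{\alpha-1}$. The main theorem of Sch\"otz \cite[Theorem 3.3]{Sch26a} says that, if $\sigma_\alpha<\infty$, then
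\begin{equation}\label{eq:intro:main}
  \E\Big[\ol m{m_n}^2\big(\sigma_{\alpha-1}+\ol m{m_n}^{\alpha-1}\big)^{-\phi}\Big]
  \le C_\alpha\,n^{-1}\big(\sigma_{\alpha-1}^\phi\,\sigma_{2\alpha-2}+n^{-\phi}\sigma_\alpha\big)
  \qquad\text{for all }n\in\N\,,
\end{equation}
with $C_\alpha$ depending only on $\alpha$. We give a new proof of this statement, with the same hypotheses and an explicit constant (Theorem~\ref{thm:main}). It also yields
\begin{equation}
  \E[\ol m{m_n}^\alpha]^{\frac1\alpha}
  \le C'_\alpha\Big(\sigma_{\alpha-1}^\phi\,\sigma_{2\alpha-2}^{\frac12}\,n^{-\frac12}
  +\sigma_\alpha^{\frac1\alpha}\,n^{-\frac1{\alpha(\alpha-1)}}\Big)
\end{equation}
(Corollary~\ref{cor:alpha}). The corresponding bound in \cite[Corollary 3.5]{Sch26a} has a third term, whose necessity was left open in \cite[Remark 5.12]{Sch26a}.

\subsubsection{General Transformations}

The geometric part of the proof is valid for every nondecreasing convex $\tau$ with concave derivative. It amounts to the inequality
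\begin{equation}\label{eq:intro:master}
  \E\bigg[\bigg(\frac1n\sum_{i=1}^n\Big(\tau'\big(\ol{Y_i}m+\ol m{m_n}\big)-\tau'\big(\ol{Y_i}m\big)\Big)\bigg)^2\bigg]
  \le\frac{\E[\tau'(\ol Ym)^2]}{n}\,,
\end{equation}
which for $\tau(x)=x^2$ is the sharp bound $\E[\ol m{m_n}^2]\le\sigma_2/n$. As a by-product, the fast rates of \cite[Theorem 5.3]{Sch26a} hold without the entropy condition imposed there (Corollary~\ref{cor:fast}). We do not revisit the excess risk bound for general transformations or the results on bounded influence in \cite[Theorem 3.9 and Section 4]{Sch26a}.

\subsection{Proof Technique}

The original proof of \eqref{eq:intro:main} replaces one observation and measures how far $m_n$ moves. It imports the quadruple inequality for powers \cite{Sch19}, a variance inequality \cite{Sch25}, and Rosenthal's inequality \cite{Ros70}. For $\alpha<2$, the modulus of convexity of the empirical objective is random and is correlated with the replaced observation. Controlling it takes most of the nine lemmas and the three ranges of $\alpha$ in \cite[Section S7.1]{Sch26a}.

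We avoid this correlation by passing through the \emph{slope} $S_n$, the steepest rate at which the empirical objective decreases away from the fixed point $m$. The proof has three steps.
\begin{enumerate}[label=(\roman*)]
  \item Convexity along the geodesic from $m$ to $m_n$ bounds $\ol m{m_n}$ in terms of $S_n$ and the distances $\ol{Y_i}m$. This step is deterministic.
  \item We have $\E[S_n^2]\le\E[\tau'(\ol Ym)^2]/n$. To see this, we add the penalty $\lambda\,\ol qm^2$ to the objective, insert the observations one at a time, and let $\lambda\to\infty$. The modulus of convexity is now the constant $\lambda$, so a Lipschitz bound is enough and no quadruple inequality is needed.
  \item Samples in which the average of $\ol{Y_i}m^{\alpha-1}$ is unusually large are handled by an elementary bound for nonnegative real random variables.
\end{enumerate}
Steps (i) and (ii) produce the first summand in \eqref{eq:intro:main}, and step (iii) produces the second. No further terms arise that would have to be absorbed by interpolating between moments.

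\subsection{Related Literature}

For $\alpha=2$, dimension-free bounds go back to Sturm \cite[Theorem 4.7]{Stu03}, who studied the inductive mean. The sample mean was treated in \cite{LPRS23} under an additional lower curvature bound, and in \cite{Esc24,BS25} by stability. The sharp bound $\sigma_2/n$ in all separable Hadamard spaces is due to Boukhateb, Brunel, and Stromme \cite[Theorem 5.1]{BBS26}. They use the tangent cone, and theirs is the closest first-order argument known to us. We need no tangent cone.

For $\alpha<2$, the bounds of \cite{Sch26a} have been extended to weighted samples \cite{Sch26c} and to dependent samples \cite{RS26}. Both extensions retain the combination of stability, variance inequalities, and quadruple inequalities. A more concise proof of the quadruple inequality itself is given in \cite{Sch26b}.

Several ideas below are borrowed. Step (i) is a first-order relative of the variance inequality in \cite{Sch25}, although we prove it directly. The recursion in step (ii) is the usual analysis of follow-the-regularized-leader \cite{Sha12}, and is close to the stability of regularized minimizers \cite{BE02}. That such regret bounds imply moment bounds for sums in linear spaces is the theme of Rakhlin and Sridharan \cite{RaS17}. Step (iii) is a shifted version of the classical proof of Rosenthal's inequality for nonnegative summands \cite{Ros70}.

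\subsection{Outline}

Section~\ref{sec:prelim} fixes the setting and states the two slope inequalities. Section~\ref{sec:power} contains the main theorem, and Section~\ref{sec:rates} records two further consequences. The proofs follow in the supplement. The whole proof of \eqref{eq:intro:main} is in Sections~\ref{sec:proof:prelim} and~\ref{sec:proof:power}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Transformations}

Throughout, $\tau\colon[0,\infty)\to\R$ is nondecreasing, convex, and differentiable on $(0,\infty)$, and $\tau'$ is concave. We set $\tau'(0):=\lim_{x\searrow0}\tau'(x)$ and write $\tau''$ for the right derivative of $\tau'$ on $(0,\infty)$. Thus $\tau'$ is nonnegative, continuous, and subadditive, $\tau''$ is nonnegative and nonincreasing, and $\tau'(y)-\tau'(x)=\int_x^y\tau''$ for $0\le x\le y$. We read $0^0$ as $1$.

\subsection{Geometry}

All geodesics have unit speed. A complete geodesic metric space $(\Q,d)$ is a Hadamard space if and only if, for every geodesic $\gamma$ and every $y\in\Q$,
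\begin{equation}\label{eq:cat}
  s\mapsto\ol y{\gamma(s)}^2-s^2\quad\text{is convex}\,,
\end{equation}
see \cite[Proposition 2.3]{Stu03}. We use two standard consequences, whose short proofs are recalled in Section~\ref{sec:proof:prelim}.

\begin{lemma}\label{lmm:geometry}
Let $(\Q,d)$ be a Hadamard space.
\begin{enumerate}[label=(\roman*)]
  \item For every geodesic $\gamma$ and $y\in\Q$, the map $s\mapsto\ol y{\gamma(s)}$ is convex. In particular, balls are convex.
  \item Let $B$ be a closed ball and $\lambda>0$. Let $\Phi\colon B\to\R$ be continuous and bounded below, with $s\mapsto\Phi(\gamma(s))-\lambda s^2$ convex for every geodesic $\gamma$ in $B$. Then $\Phi$ has a minimizer $z$, and $\Phi(q)\ge\Phi(z)+\lambda\,\ol qz^2$ for all $q\in B$.
\end{enumerate}
\end{lemma}

\subsection{Basic Setup}

Let $(\Q,d)$ be a Hadamard space with its Borel $\sigma$-algebra. Let $Y,Y_1,\dots,Y_n$ be independent, identically distributed, and concentrated on a separable subset of $\Q$. Fix $o\in\Q$ and assume $\E[\tau'(\ol Yo)^2]<\infty$. By subadditivity, $\tau'(\ol Yq+r)$ is then square integrable for all $q\in\Q$ and $r\ge0$. Let $m\in\Q$ satisfy
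\begin{equation}\label{eq:population}
  \E[\tau(\ol Yq)-\tau(\ol Ym)]\ge0\qquad\text{for all }q\in\Q\,,
\end{equation}
and let $m_n$ be a measurable minimizer of
\begin{equation}
  F_n(q):=\frac1n\sum_{i=1}^n\tau(\ol{Y_i}q)\,.
\end{equation}
Minimizers exist by \cite[Proposition 5.2]{Sch25}; we use only their minimizing property. Set
\begin{equation}
  R:=\ol Ym\,,\qquad R_i:=\ol{Y_i}m\,,\qquad D_n:=\ol m{m_n}\,,\qquad \sigma_\varphi:=\E[R^\varphi]\,.
\end{equation}

\subsection{Slope Inequalities}

\begin{definition}
The \emph{slope} $S_n$ is the smallest nonnegative number such that
\begin{equation}
  F_n(q)\ge F_n(m)-S_n\,\ol qm\qquad\text{for all }q\in\Q\,.
\end{equation}
\end{definition}

As a supremum of continuous functions of the sample, $S_n$ is measurable. The first inequality holds for every realization of the sample.

\begin{proposition}\label{prp:deterministic}
We have
\begin{equation}
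  \frac1n\sum_{i=1}^n\big(\tau'(R_i+D_n)-\tau'(R_i)\big)\ \le\ S_n\ \le\ \frac1n\sum_{i=1}^n\tau'(R_i)\,.
\end{equation}
\end{proposition}

The second inequality does not involve $m_n$.

\begin{proposition}\label{prp:stochastic}
We have $\E[S_n^2]\le n^{-1}\,\E[\tau'(R)^2]$.
\end{proposition}

\begin{remark}
Together the two propositions give \eqref{eq:intro:master}. If $\Q$ is a Hilbert space and $\tau'(0)=0$, then $S_n=\|\nabla F_n(m)\|$ is the norm of an average of independent centered vectors, and Proposition~\ref{prp:stochastic} is an equality.
\end{remark}

\section{Power Fr\'echet Means}\label{sec:power}

For $\alpha\in(1,2]$, define
\begin{equation}
  \phi:=\frac{2-\alpha}{\alpha-1}\,,\qquad
  c:=2^{1+\phi}-1\,,\qquad
  K_1:=16^\phi c^2\,,\qquad
  K_2:=4\,(4+4\phi)^\phi c^\alpha\,.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\alpha\in(1,2]$, $\tau(x)=x^\alpha$, and $\E[\ol Yo^\alpha]<\infty$. For every $n\in\N$,
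\begin{equation}\label{eq:main}
  \E\Big[D_n^2\big(\sigma_{\alpha-1}+D_n^{\alpha-1}\big)^{-\phi}\Big]
  \le n^{-1}\big(K_1\,\sigma_{\alpha-1}^\phi\,\sigma_{2\alpha-2}+K_2\,n^{-\phi}\sigma_\alpha\big)\,.
\end{equation}
\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}[label=(\roman*)]
  \item This is \cite[Theorem 3.3]{Sch26a} with $C_\alpha=\max(K_1,K_2)$. If $\sigma_{\alpha-1}=0$, then $D_n=0$ almost surely and the left-hand side is read as $0$.
  \item Both constants decrease in $\alpha$. We obtain $C_\alpha\le167$ on $[\frac32,2]$ and $C_\alpha\le12544$ on $[\frac43,\frac32]$, where \cite[Section S7.1]{Sch26a} lists $208$ and $20792$. The coefficients are not both smaller: at $\alpha=\frac32$ ours are $144$ and $167$, against $193$ and $38$ in \cite[Corollary 3.6]{Sch26a}.
\end{enumerate}
\end{remark}

\begin{corollary}\label{cor:alpha}
In the setting of Theorem~\ref{thm:main}, for every $n\in\N$,
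\begin{equation}
  \E[D_n^\alpha]^{\frac1\alpha}
  \le K_1^{\frac12}\,\sigma_{\alpha-1}^\phi\,\sigma_{2\alpha-2}^{\frac12}\,n^{-\frac12}
  +K_2^{\frac1\alpha}\,\sigma_\alpha^{\frac1\alpha}\,n^{-\frac1{\alpha(\alpha-1)}}\,.
\end{equation}
\end{corollary}

For $\alpha<2$, neither of these two terms can be dropped \cite[Proposition 5.11]{Sch26a}.

\section{Fast and Optimal Rates}\label{sec:rates}

The results of this section are not needed for Theorem~\ref{thm:main}.

\subsection{Fast Rates}

Here $\tau$ is again a general transformation. Put $\mu(t):=\E[\tau'(R+t)-\tau'(R)]$ for $t>0$.

\begin{corollary}\label{cor:fast}
If $\mu(t)>0$, then
\begin{equation}\label{eq:tail}
  \Pr(D_n\ge t)\le\frac{4\big(\E[\tau'(R)^2]+\tau'(t)^2\big)}{n\,\mu(t)^2}\,.
\end{equation}
In particular, if $\liminf_{t\searrow0}t^{1-\beta}\mu(t)>0$ for some $\beta\in(1,2]$, then $D_n=\mathbf O_{\Pr}\big(n^{-\frac1{2(\beta-1)}}\big)$.
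\end{corollary}

\begin{remark}
Concavity gives $\mu(t)\ge t\,\tau''(x+t)\,\Pr(R\le x)$ for every $x\ge0$. Taking $x$ fixed, or $x=t$, shows that either setting of \cite[Theorem 5.3]{Sch26a} implies our condition on $\mu$. That theorem therefore remains true without its entropy assumption. For example, for $\tau(x)=x^\alpha$ and $\beta\in[\alpha,2)$ it suffices that $\liminf_{t\searrow0}t^{\alpha-\beta}\Pr(R\le t)>0$.
\end{remark}

\subsection{Optimality}

The lower bound of \cite[Corollary 5.10]{Sch26a} features $\sigma_{\alpha-2}^{-1}$, which can be smaller than the factor $\sigma_{\alpha-1}^\phi$ in Corollary~\ref{cor:alpha}. Whether there is a matching upper bound is asked in \cite[Remark 5.12]{Sch26a}. We answer the asymptotic form of this question.

\begin{corollary}\label{cor:inverse}
In the setting of Theorem~\ref{thm:main}, let $\alpha<2$. With $\sigma_{\alpha-2}\in(0,\infty]$ and $1/\infty:=0$,
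\begin{equation}
  \limsup_{n\to\infty}\sqrt n\;\E[D_n^\alpha]^{\frac1\alpha}
  \le\frac{\sigma_{2\alpha-2}^{1/2}}{(\alpha-1)\,\sigma_{\alpha-2}}\,.
\end{equation}
\end{corollary}

\clearpage
\begin{center}
  {\LARGE\textbf{Supplement}}
\end{center}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Proofs of Section: Preliminaries}\label{sec:proof:prelim}

\subsection{Geometry}

\begin{proof}[Proof of Lemma~\ref{lmm:geometry}]
(i) Let $\gamma$ be defined on $[0,\ell]$ and write $\rho(s):=\ol y{\gamma(s)}$. By \eqref{eq:cat} and $\ell\ge|\rho(0)-\rho(\ell)|$, for $u\in[0,1]$,
\[
  \rho(u\ell)^2\le(1-u)\rho(0)^2+u\rho(\ell)^2-u(1-u)\ell^2\le\big((1-u)\rho(0)+u\rho(\ell)\big)^2 .
\]
The same applies to every subsegment of $\gamma$.

(ii) Evaluating $\Phi$ at the midpoint of $q$ and $q'$ gives $\inf\Phi\le\frac12\Phi(q)+\frac12\Phi(q')-\frac\lambda4\ol q{q'}^2$. Hence minimizing sequences are Cauchy, and a minimizer $z$ exists. Along the geodesic $\gamma$ from $z$ to $q$, the convex function $\Phi(\gamma(s))-\lambda s^2$ has nonnegative right derivative at $0$. It is therefore nondecreasing.
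\end{proof}

\subsection{Slope Inequalities}

\begin{proof}[Proof of Proposition~\ref{prp:deterministic}]
Convexity of $\tau$ and the triangle inequality give $\tau(\ol{Y_i}q)\ge\tau(R_i)-\tau'(R_i)\,\ol qm$. Averaging over $i$ proves the upper bound.

For the lower bound, we may assume $D_n>0$. Let $\gamma$ be the geodesic from $m$ to $m_n$, and set
\[
  \rho_i(s):=\ol{Y_i}{\gamma(s)}\,,\qquad
  g(s):=F_n(\gamma(s))\,,\qquad
  H(t):=\frac1n\sum_{i=1}^n\tau''(R_i+t)\,.
\]
Fix $t\in(0,D_n]$ and $i$, and put $\kappa:=\tau''(R_i+t)$. The function $h(x):=\tau(x)-\frac\kappa2x^2$ is convex and nondecreasing on $[0,R_i+t]$, because $\tau''\ge\kappa$ there and $h'(0)\ge0$. This interval contains $\rho_i(s)$ for $s\in[0,t]$. So, by Lemma~\ref{lmm:geometry}(i) and \eqref{eq:cat},
\[
  \tau(\rho_i(s))-\tfrac\kappa2s^2=h(\rho_i(s))+\tfrac\kappa2\big(\rho_i(s)^2-s^2\big)
\]
is convex in $s\in[0,t]$. Averaging over $i$, we see that $g(s)-\frac12H(t)s^2$ is convex on $[0,t]$. Thus $g$ is convex, and its left derivative $g'$ satisfies
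\[
  g'(t)-g'(s)\ge(t-s)H(t)\qquad\text{for }0<s<t\le D_n\,.
\]
Now $g'(D_n)\le0$, as $m_n$ is a minimizer, and $g'(s)\ge(g(s)-g(0))/s\ge-S_n$. Summing the last display over finer and finer partitions of $[s,D_n]$ yields
\[
  S_n\ge g'(D_n)-g'(s)\ge\int_s^{D_n}H(t)\,\mathrm dt
  =\frac1n\sum_{i=1}^n\big(\tau'(R_i+D_n)-\tau'(R_i+s)\big)\,.
\]
Let $s\searrow0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:stochastic}]
Fix $r,\lambda>0$ and let $B$ be the closed ball of radius $r$ about $m$. The function $f_k(q):=\tau(\ol{Y_k}q)-\tau(R_k)$ is convex along geodesics, vanishes at $m$, and is Lipschitz on $B$ with constant $L_k:=\tau'(R_k+r)$. For $k=0,\dots,n$, define
\[
  \Phi_k(q):=\lambda\,\ol qm^2+\sum_{i=1}^kf_i(q)\,,\qquad M_k:=\inf_{q\in B}\Phi_k(q)\,.
\]
As an infimum of continuous functions of the sample, $M_k$ is measurable. It is integrable because $-r\sum_{i\le k}L_i\le M_k\le0$.

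Fix the values of $Y_1,\dots,Y_{k-1}$. By \eqref{eq:cat}, Lemma~\ref{lmm:geometry}(ii) applies to $\Phi_{k-1}$; let $z$ be its minimizer on $B$. For all $q\in B$,
\[
  \Phi_k(q)\ \ge\ M_{k-1}+\lambda\,\ol qz^2+f_k(z)-L_k\,\ol qz\ \ge\ M_{k-1}+f_k(z)-\frac{L_k^2}{4\lambda}\,.
\]
The point $z$ does not depend on $Y_k$, so the mean of $f_k(z)$ over $Y_k$ is nonnegative by \eqref{eq:population}. Hence $\E[M_k]\ge\E[M_{k-1}]-\E[L_k^2]/(4\lambda)$. Since $M_0=0$,
\begin{equation}\label{eq:potential}
  \E[-4\lambda M_n]\le n\,\E[\tau'(R+r)^2]\,.
\end{equation}

It remains to recover the slope from $M_n$. Suppose that $q\ne m$ and $b:=-\sum_{i\le n}f_i(q)/\ol qm>0$. For large $\lambda$, the point $q_\lambda$ at distance $t:=b/(2\lambda)$ from $m$ on the geodesic to $q$ exists and lies in $B$. By convexity of the $f_i$,
\[
  M_n\le\Phi_n(q_\lambda)\le\lambda t^2-bt=-\frac{b^2}{4\lambda}\,.
\]
If $S_n>0$, the supremum of these numbers $b$ is $nS_n$. As also $M_n\le0$, we have $\liminf_{\lambda\to\infty}(-4\lambda M_n)\ge n^2S_n^2$ in every case. Fatou's lemma along $\lambda\in\N$ and \eqref{eq:potential} give $n\,\E[S_n^2]\le\E[\tau'(R+r)^2]$. Let $r\searrow0$ and use dominated convergence.
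\end{proof}

\section{Proofs of Section: Power Fr\'echet Means}\label{sec:proof:power}

\begin{lemma}\label{lmm:scalar}
Let $p\ge2$. Let $W_1,\dots,W_n$ be independent and identically distributed nonnegative random variables with $\E[W_1^p]<\infty$, expectation $\sigma$, and average $\hat\sigma$. Then
\begin{equation}
  \E\big[(\hat\sigma-2\sigma)_+^p\big]\le(2p-2)^{p-2}\,n^{1-p}\,\E[W_1^p]\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $X:=(\hat\sigma-2\sigma)_+$ and $X':=(\hat\sigma-W_1/n-2\sigma)_+$. Then $X'$ is independent of $W_1$, and $X'\le X\le W_1/n+X'$. For $\theta:=1/(2p-2)$, Bernoulli's inequality gives $(1-\theta)^{p-2}\ge(1-\theta)^{p-1}\ge\frac12$. So convexity of $x\mapsto x^{p-1}$, with the weights $\theta$ and $1-\theta$, yields
\[
  X^{p-1}\le\theta^{2-p}(W_1/n)^{p-1}+2(X')^{p-1}\,.
\]
By the symmetry of the $W_i$ and then by independence,
\begin{align*}
  \E[X^p]=\E\big[(\hat\sigma-2\sigma)X^{p-1}\big]
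  &=\E[W_1X^{p-1}]-2\sigma\,\E[X^{p-1}]\\
  &\le\theta^{2-p}n^{1-p}\,\E[W_1^p]+2\sigma\,\E\big[(X')^{p-1}-X^{p-1}\big]\,.
\end{align*}
The last term is nonpositive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:alpha}]
Set $a:=\alpha-1$ and $p:=\alpha/a$, so that $1/a=1+\phi$ and $p=2+\phi$. Let $W_i:=R_i^a$, with expectation $\sigma:=\sigma_{\alpha-1}$ and average $\hat\sigma$. We may assume $\sigma>0$. We use the slope inequalities for $\tau(x)=x^\alpha/\alpha$, which has the same means as $x^\alpha$ and has derivative $x^a$. Their moment condition holds because $2a\le\alpha$.

The number $(R_i+D_n)^a$ is the $\ell^{1/a}$-norm of $(W_i,D_n^a)\in\R^2$. The triangle inequality for this norm and Proposition~\ref{prp:deterministic} give
\[
  \big(\hat\sigma^{1/a}+D_n\big)^a\le\frac1n\sum_{i=1}^n(R_i+D_n)^a\le\hat\sigma+S_n
  \qquad\text{and}\qquad S_n\le\hat\sigma\,.
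\]
Bounding the convex function $s\mapsto(\hat\sigma+s)^{1/a}$ by its chord on $[0,\hat\sigma]$, we obtain
\begin{equation}\label{eq:pointwise}
  D_n\le(\hat\sigma+S_n)^{1/a}-\hat\sigma^{1/a}\le c\,\hat\sigma^\phi S_n\le c\,\hat\sigma^{1/a}\,.
\end{equation}
On the event $G:=\{\hat\sigma\le4\sigma\}$, this gives $D_n\le c\,(4\sigma)^\phi S_n$. By Proposition~\ref{prp:stochastic},
\begin{equation}\label{eq:good}
  \E[D_n^2\ind_G]\le K_1\,\sigma^{2\phi}\,\sigma_{2\alpha-2}\,n^{-1}\,.
\end{equation}
Off $G$ we have $\hat\sigma\le2(\hat\sigma-2\sigma)$, so \eqref{eq:pointwise} gives $D_n^\alpha\le c^\alpha2^p(\hat\sigma-2\sigma)_+^p$. By Lemma~\ref{lmm:scalar} and $\E[W_1^p]=\sigma_\alpha$,
\begin{equation}\label{eq:bad}
  \E[D_n^\alpha\ind_{G^{\mathsf c}}]\le K_2\,\sigma_\alpha\,n^{-1-\phi}\,.
\end{equation}
Since $2-a\phi=\alpha$, the loss satisfies $x^2(\sigma+x^a)^{-\phi}\le\min(\sigma^{-\phi}x^2,\,x^\alpha)$. Thus \eqref{eq:good} and \eqref{eq:bad} prove \eqref{eq:main}. They also prove the corollary, because $\|D_n\|_{L^\alpha}\le\|D_n\ind_G\|_{L^2}+\|D_n\ind_{G^{\mathsf c}}\|_{L^\alpha}$.
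\end{proof}

\section{Proofs of Section: Fast and Optimal Rates}

\begin{proof}[Proof of Corollary~\ref{cor:fast}]
The variables $\tau'(R_i+t)-\tau'(R_i)$ are independent, lie in $[0,\tau'(t)]$, and have expectation $\mu(t)$. Let $Z$ be their average. If $D_n\ge t$, then $Z\le S_n$ by Proposition~\ref{prp:deterministic}. Hence
\[
  \Pr(D_n\ge t)\le\Pr\big(Z\le\tfrac12\mu(t)\big)+\Pr\big(S_n\ge\tfrac12\mu(t)\big)\,.
\]
Chebyshev's inequality and Proposition~\ref{prp:stochastic} give \eqref{eq:tail}. For the rate, take $t=un^{-1/(2\beta-2)}$ with $u>0$ fixed. For large $n$, the bound is then at most a constant independent of $u$ times $u^{2-2\beta}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inverse}]
We keep the notation of Section~\ref{sec:proof:power}. Fix $\epsilon\in(0,1)$ and put $\eta:=a\,\E[(R+\epsilon)^{a-1}]\in(0,\infty)$. The event
\[
  A_n:=\bigg\{D_n\le\epsilon\,,\ \ \frac an\sum_{i=1}^n(R_i+\epsilon)^{a-1}\ge(1-\epsilon)\eta\bigg\}
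\]
has probability tending to $1$, by Corollary~\ref{cor:alpha} and the law of large numbers. On $A_n$, concavity gives $(R_i+D_n)^a-R_i^a\ge aD_n(R_i+\epsilon)^{a-1}$, so $(1-\epsilon)\eta D_n\le S_n$ by Proposition~\ref{prp:deterministic}. Proposition~\ref{prp:stochastic} and H\"older's inequality now yield
\[
  \|D_n\|_{L^\alpha}\le\frac{\sigma_{2\alpha-2}^{1/2}}{(1-\epsilon)\eta\sqrt n}
  +\|D_n\ind_G\|_{L^2}\,\Pr(A_n^{\mathsf c})^{\frac1\alpha-\frac12}
  +\|D_n\ind_{G^{\mathsf c}}\|_{L^\alpha}\,.
\]
As $\alpha<2$, the last two terms are $\mathbf o(n^{-1/2})$ by \eqref{eq:good} and \eqref{eq:bad}. Finally, $\eta\to a\,\sigma_{\alpha-2}$ as $\epsilon\searrow0$, by monotone convergence.
\end{proof}

\end{document}
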